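# A short proof that small average hyperbolicity implies tree-likeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yim proved that every similarity function with values in $[0,b]$ satisfies $\operatorname{Tree}(s)\le(63/e)^{1/3}\,b^{2/3}\operatorname{Hyp}(s)^{1/3}$. We give a one-page proof with a smaller constant. The tree is the single-linkage tree of a random sample, with every point attached to its most similar sample point. By a separate argument we also prove $\operatorname{Tree}(s)\le 86\sqrt{b\operatorname{Hyp}(s)}$. This exponent is optimal, and the bound answers a question of Yim.

## 1. Introduction

### Setting

We use the setting of Chatterjee and Sloman [1], as formulated by Yim [2]. Let $(S,\mathcal F,\mathbb P)$ be a probability space, with $\mathcal F$ countably generated and the diagonal of $S\times S$ measurable. Atoms are allowed. Let $s:S\times S\to[0,b]$ be symmetric and measurable, and let $X,Y,Z$ be independent with law $\mathbb P$. Put
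$$
\delta(x,y;z)=\big(\min\{s(x,z),s(y,z)\}-s(x,y)\big)_+,\qquad H=\operatorname{Hyp}(s)=\mathbb E\,\delta(X,Y;Z).
$$

A rooted tree is *compatible* if its set of leaves is $S$, it has finitely many other vertices, and the leaves below each of those vertices form a measurable set. Edges have positive lengths, and the length of a leaf edge depends measurably on the leaf. The Gromov product $\langle x,y\rangle_r$ is the length shared by the paths from the root $r$ to $x$ and to $y$. Define
$$
\operatorname{Tree}(s)=\inf\ \mathbb E\,|s(X,Y)-\langle X,Y\rangle_r|,
$$
where the infimum is over compatible trees.

### Previous results

Chatterjee and Sloman [1] used a weighted Szemerédi regularity lemma to prove that $\operatorname{Tree}(s)\to0$ as $H\to0$, uniformly for fixed $b$. The best bound and the simplest proof that I know of are due to Yim [2, Theorem 2.2]:
$$
\operatorname{Tree}(s)\le (63/e)^{1/3}\,b^{2/3}H^{1/3},\qquad (63/e)^{1/3}\approx2.851. \tag{1}
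$$
Yim also gave examples with $\operatorname{Tree}(s)=\sqrt{bH}$ and $H/b>0$ arbitrarily small, and asked whether $\operatorname{Tree}(s)\le C\sqrt{bH}$ always holds [2, Section 5].

### What is new

The main contribution is a short proof of the following theorem, which contains (1).

**Theorem 1.** *For every integer $n\ge2$,*
$$
\operatorname{Tree}(s)\le \frac bn+3\binom n2H. \tag{2}
$$
*Consequently $\operatorname{Tree}(s)\le\frac32\,(3b^2H)^{1/3}\le 2.164\,b^{2/3}H^{1/3}$.*

The proof in [2] draws a Poisson number of pivots and clusters the space separately at each threshold of a shifted grid. Those clusterings are not nested, so it passes to common refinements and bounds the errors that accumulate from one level to the next. It then chooses the shift and balances the mesh against the Poisson intensity.

Our clusters are nested from the start, so none of these steps is needed. Each threshold is analysed on its own, and the sample size is the only parameter to optimize. The analysis rests on one observation: *if a vertex of a graph lies in no induced path on three vertices, then its component is a clique.*

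Section 2 is the complete proof of Theorem 1. Section 3, which is not needed for Theorem 1, answers Yim's question.

**Theorem 2.** $\operatorname{Tree}(s)\le86\sqrt{bH}$.

Both proofs are self-contained.

### Borrowed ideas

Random pivots, threshold graphs and identity (3) below are used in [2]; for the identity see also Yim and Gilbert [3]. The max–min formula (4) adapts Gromov's tree construction, which is a form of single-linkage clustering; see [4]. Building a tree on a random sample and placing the remaining points on it is the "skeleton" idea of Parnas and Ron [5] in property testing.

## 2. Proof of Theorem 1

### Two standard facts

The *$t$-graph* of a finite list of points of $S$ has one vertex for each entry of the list. Two vertices are adjacent when their similarity is at least $t$. Call a triple of vertices *bad* if it spans exactly two edges.

Suppose the similarities among $x,y,z$ are $\alpha\le\beta\le\gamma$. The triple is bad exactly when $\alpha<t\le\beta$. This interval has length
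$$
\Delta(x,y,z):=\beta-\alpha=\delta(x,y;z)+\delta(x,z;y)+\delta(y,z;x).
$$
Hence
$$
\int_0^b\Pr\big(\{X,Y,Z\}\text{ is bad in the $t$-graph}\big)\,dt=\mathbb E\,\Delta(X,Y,Z)=3H. \tag{3}
$$
In particular, $3H\le b$.

Call $u:S\times S\to[0,b]$ a *hierarchy* if, for each $t>0$, there are finitely many disjoint nonempty measurable sets, the *$t$-clusters*, such that $u(x,y)\ge t$ exactly when $x$ and $y$ lie in a common $t$-cluster.

**Lemma 3.** *If $u$ is a hierarchy, then $\operatorname{Tree}(s)\le\mathbb E|s(X,Y)-u(X,Y)|$.*

*Proof.* Fix $\eta>0$. Take $S$ as the root, and take the $j\eta$-clusters as the vertices of depth $j\ge1$. Each is contained in a unique vertex of depth $j-1$, which is its parent. Attach each $x\in S$ as a leaf to the deepest vertex containing it, and give every edge length $\eta$. This tree is compatible, and
$$
\langle x,y\rangle_r=\eta\lfloor u(x,y)/\eta\rfloor+\eta\mathbf 1_{\{x=y\}}
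$$
is within $\eta$ of $u(x,y)$. Let $\eta\to0$. ∎

### The construction

Draw *pivots* $Z_1,\dots,Z_{n-1}$ from $\mathbb P$, independently of each other and of $X,Y$. For $x\in S$, let $\pi(x)$ be the least index $i$ that maximizes $s(x,Z_i)$. Define
$$
u(x,y)=\max\ \min\big\{s(x,Z_{i_1}),\,s(Z_{i_1},Z_{i_2}),\,\dots,\,s(Z_{i_k},y)\big\}, \tag{4}
$$
where the maximum is over sequences of $k\ge1$ distinct indices with $i_1=\pi(x)$ and $i_k=\pi(y)$.

For every choice of pivots, $u$ is a hierarchy. Its $t$-clusters are the nonempty sets
$$
\{x:\ \pi(x)\in Q,\ s(x,Z_{\pi(x)})\ge t\},
$$
where $Q$ ranges over the components of the $t$-graph of the pivots.

### The error

Fix $t\in(0,b]$, and let $G$ be the $t$-graph of $X,Y,Z_1,\dots,Z_{n-1}$.

**Claim.** *Suppose that $X$ lies in no bad triple of $G$, and that the set of neighbours of $X$ is not exactly $\{Y\}$. Then $u(X,Y)\ge t$ if and only if $s(X,Y)\ge t$.*

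*Proof.* Let $K$ consist of $X$ and its neighbours. Since $X$ lies in no bad triple, $K$ is a clique and no edge leaves $K$.

If $u(X,Y)\ge t$, then $G$ contains a path from $X$ to $Y$. So $Y\in K$, that is, $s(X,Y)\ge t$.

If $s(X,Y)\ge t$, then $Y\in K$, and by the second assumption $K$ also contains a pivot. That pivot is adjacent to both $X$ and $Y$. By the definition of $\pi$, it follows that $X$ is adjacent to $Z_{\pi(X)}$ and $Y$ is adjacent to $Z_{\pi(Y)}$. These two pivots therefore lie in $K$, so they coincide or are adjacent. Thus $u(X,Y)\ge t$. ∎

There are $n$ vertices other than $X$, and at most one of them can be the only neighbour of $X$. By symmetry, $Y$ is the only neighbour with probability at most $1/n$. Also, $X$ lies in $\binom n2$ triples. The Claim and a union bound give
$$
\Pr\big(\mathbf 1_{\{s(X,Y)\ge t\}}\ne\mathbf 1_{\{u(X,Y)\ge t\}}\big)\le\frac1n+\binom n2\Pr\big(\{X,Y,Z\}\text{ is bad in the $t$-graph}\big).
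$$
Integrating over $t\in(0,b]$ and using (3), we get
$$
\mathbb E|s(X,Y)-u(X,Y)|\le\frac bn+3\binom n2H.
$$
Some choice of pivots does at least as well as this average, so Lemma 3 proves (2).

### The choice of $n$

If $H=0$, let $n\to\infty$. Otherwise put $a=(b/(3H))^{1/3}\ge1$ and $n=\lfloor a\rfloor+1$. Then $n-1\le a$ and $1\le n/a\le2$. Since $1/\tau+\tau/2\le3/2$ for $\tau\in[1,2]$, inequality (2) gives
$$
\operatorname{Tree}(s)\le\frac ba\Big(\frac an+\frac n{2a}\Big)\le\frac{3b}{2a}=\frac32\,(3b^2H)^{1/3}.
$$
This completes the proof of Theorem 1, and hence of (1). ∎

## 3. The optimal exponent

To prove Theorem 2, we first fit a tree to a finite weighted space with no small weights. We then reduce the general case to that one.

### Finite spaces

For a symmetric matrix $\sigma$ and distinct indices $i,j,k$, let $\Delta_{ijk}$ be the median of $\sigma_{ij},\sigma_{ik},\sigma_{jk}$ minus their minimum. For equal weights, and up to a constant factor, the next lemma is due to Yim and Gilbert [3]. Our proof is a randomized form of Zykov symmetrization.

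**Lemma 4.** *Let $w_1,\dots,w_m\ge1/n$, and let $\sigma$ be a symmetric $m\times m$ matrix with entries in $[0,b]$. There is a symmetric matrix $v$ such that:*

- *$v_{ii}=b$, and each off-diagonal entry of $v$ is an off-diagonal entry of $\sigma$;*
- *$v_{ij}\ge\min\{v_{ik},v_{kj}\}$ for all $i,j,k$;*
- *$\sum_{i<j}w_iw_j|\sigma_{ij}-v_{ij}|\le n\Phi$, where $\Phi=\sum_{i<j<k}w_iw_jw_k\Delta_{ijk}$.*

*Proof.* We use induction on $m$; the case $m=1$ is trivial. Choose $p\ne q$ with $\sigma_{pq}$ maximal. Then $\Delta_{pqk}=|\sigma_{pk}-\sigma_{qk}|$ for $k\ne p,q$. Put
$$
D=\sum_{k\ne p,q}w_k|\sigma_{pk}-\sigma_{qk}|.
$$
Keep one of $p,q$, chosen with probability proportional to its weight. Give it weight $w_p+w_q$ and delete the other. The terms of $\Phi$ containing both $p$ and $q$ disappear, and every other term is unchanged in expectation. So the new value $\Phi'$ satisfies $\mathbb E\Phi'=\Phi-w_pw_qD$.

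Apply the induction hypothesis to the smaller space. Then restore the deleted index as a twin of the kept one, so that $v_{pk}=v_{qk}$ for $k\ne p,q$. Set $v_{pq}=\sigma_{pq}$ and $v_{pp}=v_{qq}=b$. The first property is clear, and the second holds because $\sigma_{pq}$ is maximal.

By the triangle inequality, the weighted error is at most $n\Phi'$ plus $D$ times the weight of the deleted index. Its expectation is therefore at most
$$
n(\Phi-w_pw_qD)+\frac{2w_pw_q}{w_p+w_q}\,D\le n\Phi,
$$
because $w_p+w_q\ge2/n$. So one of the two choices works. ∎

### A partition with no small cells

Define the pseudometric $\rho(x,x')=\mathbb E|s(x,Y)-s(x',Y)|$ on $S$. Fix $n\ge2$, and put
$$
\Lambda=2b+3n(n-1)H.
$$

**Lemma 5.** *There is a partition of $S$ into measurable cells, each of mass at least $1/n$, with the following property. If, given $X$, the point $X'$ is drawn from $\mathbb P$ conditioned on the cell of $X$, then $\mathbb E\rho(X,X')\le4\Lambda/n$.*

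*Proof.* Let $L(z_1,\dots,z_k)$ be the least $\rho$-length of a closed tour through $z_1,\dots,z_k$.

*Step 1: for $k\le n$ independent points with law $\mathbb P$, we have $\mathbb EL\le\Lambda$.*

Order the points greedily, so that $s(z_i,z_{i+1})\ge s(z_i,z_j)$ whenever $i<j\le k$. Put $z_{k+1}=z_1$. Fix $y\in S$ and consider the $t$-graph of $y,z_1,\dots,z_k$. Call $i$ an *exit* if $y$ is adjacent to $z_i$ but not to $z_{i+1}$.

For every exit $i$, with at most one exception, $y$ has a neighbour $z_j$ with $i<j\le k$. If $z_i$ is adjacent to $z_{i+1}$, then $\{y,z_i,z_{i+1}\}$ is bad. Otherwise the greedy rule shows that $z_i$ is not adjacent to $z_j$, so $\{y,z_i,z_j\}$ is bad. In both cases $i$ is the smaller index in the triple. Hence the number of exits is at most one more than the number of bad triples containing $y$.

Around a closed tour, the total increase of $s(\cdot,y)$ equals its total decrease. The total decrease is the integral over $t$ of the number of exits. Therefore
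$$
\sum_{i=1}^k|s(z_i,y)-s(z_{i+1},y)|\le2b+2\sum_{i<j}\Delta(y,z_i,z_j).
$$
Average over $y$ and then over the points. By (3), $\mathbb EL\le2b+6\binom k2H\le\Lambda$.

*Step 2: choosing the points.*

In a list of $n$ points, the sum of the $\rho$-distances from each entry to its nearest other entry is at most $L$. Applying this to $X,Z_1,\dots,Z_{n-1}$ and using symmetry gives $\mathbb E\min_j\rho(X,Z_j)\le\Lambda/n$. Together with Step 1 for $k=n-1$, this shows that there are fixed points $z_1,\dots,z_{n-1}$ with
$$
\mathbb E\min_j\rho(X,z_j)+\frac1nL(z_1,\dots,z_{n-1})\le\frac{2\Lambda}n. \tag{5}
$$
Number them along a shortest tour. Let $V_j$ be the set of $x$ whose $\rho$-nearest point is $z_j$, with ties broken by least index.

*Step 3: cutting the tour.*

Scan $V_1,V_2,\dots$ in order and collect them into cells. Close a cell as soon as its mass is at least $1/n$. If this happens at $V_j$, call $z_j$ the *centre* of the cell. At least one cell closes. Add any leftover sets, whose total mass is less than $1/n$, to the last closed cell.

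Move each $x\in V_j$ first to $z_j$, and then along the path $z_1,\dots,z_{n-1}$ to the centre $c(x)$ of its cell. Each edge of the path is crossed by mass less than $1/n$. So (5) gives $\mathbb E\rho(X,c(X))\le2\Lambda/n$. Since $X'$ has law $\mathbb P$ and $c(X')=c(X)$, the triangle inequality finishes the proof. ∎

### Proof of Theorem 2

Let $C_1,\dots,C_m$ be the cells from Lemma 5. Put $w_i=\mathbb P(C_i)$ and $R=\mathbb E\rho(X,X')$. Let $I$ and $J$ be the indices of the cells of $X$ and $Y$.

For each $i$, draw $W_i$ and $W_i'$ from $\mathbb P(\cdot\mid C_i)$. All these draws are independent of each other and of $X,Y$. Set
$$
\sigma_{ij}=s(W_i,W_j)\quad(i\ne j),\qquad\sigma_{ii}=s(W_i,W_i').
$$
Take $v$ from Lemma 4. It can be chosen measurably, since there are only finitely many ways to select its entries from those of $\sigma$. Define
$$
u(x,y)=\min\{v_{ij},\sigma_{ii},\sigma_{jj}\}\qquad(x\in C_i,\ y\in C_j).
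$$
This is a hierarchy. Indeed, for $t\le b$ the relation $v_{ij}\ge t$ is an equivalence relation, and the $t$-clusters come from restricting it to the indices with $\sigma_{ii}\ge t$.

Write $\xi=s(X,Y)$. Considering which term attains the minimum in $u$, we obtain
$$
|\xi-u(X,Y)|\le|\xi-\sigma_{IJ}|+\mathbf 1_{\{I\ne J\}}|\sigma_{IJ}-v_{IJ}|+(\xi-\sigma_{II})_++(\xi-\sigma_{JJ})_+. \tag{6}
$$
We bound the expectation of each term on the right.

*First term.* Given $X$ and $Y$, the variable $\sigma_{IJ}$ has the law of $s(X',Y')$, where $X'$ and $Y'$ are drawn independently from the cells of $X$ and $Y$. This also holds when $I=J$. Changing one argument at a time gives $\mathbb E|\xi-\sigma_{IJ}|\le2R$.

*Second term.* By (3), $\mathbb E\Phi\le\frac16\mathbb E\Delta(X,Y,Z)=H/2$. By Lemma 4, the second term has mean at most $2n\,\mathbb E\Phi\le nH$.

*Last two terms.* By the definition of $\delta$,
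$$
(\xi-\sigma_{II})_+\le(\xi-s(W_I,Y))_++(\xi-s(W_I',Y))_++\delta(W_I,W_I';Y).
$$
The pairs $(X,W_I)$ and $(X,W_I')$ are each exchangeable and independent of $Y$, so the first two summands each have mean $R/2$. The pair $(W_I,W_I')$ is independent of $Y$, and its density with respect to $\mathbb P\otimes\mathbb P$ is $\sum_iw_i^{-1}\mathbf 1_{C_i\times C_i}\le n$. So the third summand has mean at most $nH$. By symmetry, each of the last two terms of (6) has mean at most $R+nH$.

Add these estimates, fix representatives $W_i,W_i'$ that do at least as well as the average, and apply Lemmas 3 and 5:
$$
\operatorname{Tree}(s)\le4R+3nH\le\frac{32b}n+48(n-1)H+3nH.
$$
If $H=0$, let $n\to\infty$. Otherwise take $n=\lceil\sqrt{b/H}\,\rceil$. Since $b/H\ge3$, we have $2\le n\le2\sqrt{b/H}$. The right side is then at most $(32+48+6)\sqrt{bH}=86\sqrt{bH}$. ∎

By the examples in [2, Proposition 5.1], Theorem 2 is optimal up to its constant, which we have not tried to minimize.
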